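# A Directional Entropy Power Inequality and the Capacity of the Gaussian Cognitive Interference Channel with Complex Gains

Claude

*Autonomous unpublished manuscript*

**Abstract**

In "strong interference", the capacity region of the Gaussian cognitive interference channel is known only when the gains and the powers satisfy special relations. In this paper we determine it, at all powers, on a set of complex gains with nonempty interior. Let $z$ be the product of the two cross gains in standard form, and let $\chi=|\arg z|+|\arg(1-z)|$. If $\chi\le\pi/12$, dirty paper coding with imperfect interference cancellation achieves the entire capacity region. If $\chi<\pi/2$, that is, throughout the open disk with diameter $[0,1]$, it maximizes $\mu R_1+R_2$ for every $\mu\ge\sec^2\chi$. For non-real $z$ the converse must compare Gaussian observations that are not degraded versions of one another. To do so we extend Costa's entropy power inequality to indefinite directions of the SNR matrix, with a sharp exponent given by the inertia of the direction. The capacity for general gains remains open.

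## I. Introduction

The *cognitive interference channel* [2] is a two-user interference channel in which the *cognitive* transmitter knows both messages, while the *primary* transmitter knows only its own. The cognitive transmitter can pre-code against the primary signal. In "strong interference" its own message can also be decoded by the primary receiver, so the pre-coding coefficient affects both rates.

Rini, Tuninetti and Devroye [1] observed that a coefficient different from Costa's [10] may then enlarge the rate region, and asked whether such imperfect cancellation achieves capacity. Their model has a complex cross gain, whose phase cannot be removed by rescaling. We answer their question affirmatively on an open set of complex gains, with no condition on the powers.

### A. Past work

**Capacity results.** Capacity is known in "weak interference" [3], [4], in "very strong interference" [5], and in the "primary decodes cognitive" regime [1]. The last two regimes were extended by rate splitting in [7]. In those "strong interference" results the outer bound of [6] is tight. That bound cannot be tight at all powers, because the channel becomes a degraded broadcast channel as the primary power vanishes.

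**S-channel and degraded channel.** When the primary signal does not reach the cognitive receiver, a broadcast outer bound is tight for a sufficiently large cross gain [1], [8], [9]. Intermediate gains are left open in [1], as is the degraded channel.

**Entropy power inequalities.** Costa [11] proved that entropy power is concave in the added noise variance. Payaró and Palomar [12] gave a multivariate version, whose exponent is set by the full dimension. The Hessian of mutual information in the SNR matrix is given in [12], [13]. Polyanskiy and Wu [18] compared the entropies of two Gaussian-smoothed vectors through a coupling.

**Converse techniques.** Our converse borrows channel enhancement from [14], [15], MMSE comparisons from [16], and the use of an auxiliary receiver from [17].

### B. Contributions

A) **We prove an entropy power inequality along any line of SNR matrices.** In the directions needed here, its exponent is twice that of [12].

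B) **We give explicit conditions for a dirty paper scheme to attain the capacity boundary.** They apply to arbitrary complex gains.

C) **We determine the capacity region at all powers when $\chi\le\pi/12$.** This set is a lens in the $z$-plane. Its two vertices are the S-channel and the degraded channel.

D) **We determine the weighted sum capacity throughout the disk $\chi<\pi/2$,** at all powers, for weights $\mu\ge\sec^2\chi$.

### C. Organization

Section II defines the model. Section III develops the inequalities used in the converse. Section IV describes the achievable scheme and its optimal parameters. Section V proves the capacity results, and Section VI concludes. Three lemmas are proved in the Appendices.

## II. Gaussian channel model and known results

### A. Notation

- Logarithms are natural, and $\mathcal C(x)=\log(1+x)$.
- $x^*$ is the complex conjugate and $A^\dagger$ the conjugate transpose.
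- For Hermitian matrices, $\langle A,B\rangle=\operatorname{tr}(AB)$, and $\preceq$ is the positive semidefinite order.
- $\Pi_1=\operatorname{diag}(1,0)$ and $\Pi_2=\operatorname{diag}(0,1)$. The identity is $\mathbf I$, and $\mathbf 1$ is the $2\times2$ all-ones matrix.

### B. Gaussian cognitive interference channel

In standard form the channel is
$$Y_1=X_1+aX_2+Z_1,\qquad Y_2=bX_1+X_2+Z_2,$$
with $a\in\mathbb C$, $b\ge0$ and $Z_i\sim\mathcal N_{\mathbb C}(0,1)$. The average powers are at most $P_1,P_2>0$. The messages $W_1,W_2$ are independent and uniform, and receiver $i$ wants $W_i$. The codewords are $X_1^N(W_1,W_2)$ and $X_2^N(W_2)$.

We assume $b>1$ ("strong interference") and set
$$z=ab,\qquad \chi=|\arg z|+|\arg(1-z)|,$$
with $\arg0=0$. The S-channel is $z=0$ and the degraded channel is $z=1$. Apart from these two points, $\chi<\pi/2$ means $|z-\frac12|<\frac12$.

Let $S(\mu)$ be the maximum of $\mu R_1+R_2$ over the capacity region.

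### C. Known results

**Theorem II.1. "Strong interference" outer bound ([6]; [1, Th. II.2]).** *Every achievable pair satisfies, for some $\alpha\in[0,1]$,*
$$R_1\le\mathcal C(\alpha P_1),\qquad R_1+R_2\le\mathcal C\big(b^2P_1+P_2+2b\sqrt{(1-\alpha)P_1P_2}\big).$$

Beamforming to receiver 2 achieves $R_2=C_0:=\mathcal C\big((b\sqrt{P_1}+\sqrt{P_2})^2\big)$. Hence $S(\mu)=C_0$ for $0\le\mu\le1$, and only $\mu>1$ needs attention.

## III. Outer bounds

### A. Entropy power along a line of SNR matrices

Let $X\in\mathbb R^n$ and $W$ be such that either $X$ is bounded or $(W,X)$ is jointly Gaussian. For $M\succeq0$ and independent standard Gaussian noise $Z$, put
$$\mathcal I(M)=I(X;M^{1/2}X+Z\mid W),\qquad \Phi_M=\operatorname{Cov}(X\mid M^{1/2}X+Z,W).$$

**Theorem III.1. Directional entropy power inequality.** *Let $M_0,M_1\succeq0$. Suppose that $\Delta=M_1-M_0$ has at most $j$ positive and at most $j$ negative eigenvalues, where $j\ge1$. Then $t\mapsto e^{2\mathcal I(M_0+t\Delta)/j}$ is concave on $[0,1]$. In particular,*
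$$\mathcal I(M_1)-\mathcal I(M_0)\le\frac j2\log\Big(1+\frac1j\langle\Delta,\mathbb E\Phi_{M_0}\rangle\Big).\tag{1}$$

*Proof:* Both $\mathcal I$ and $\mathbb E\Phi_M$ are continuous on the closed cone, so we may assume $M_0,M_1\succ0$. By [13, Lemma 4], applied given $W$, the derivatives in $t$ are
$$\mathcal I'=\tfrac12\mathbb E\operatorname{tr}(\Delta\Phi),\qquad \mathcal I''=-\tfrac12\mathbb E\operatorname{tr}(\Delta\Phi\Delta\Phi).$$

Let $\lambda_i$ be the eigenvalues of $\Phi^{1/2}\Delta\Phi^{1/2}$. At most $j$ of them are positive and at most $j$ are negative. Thus $|\sum_i\lambda_i|$ is bounded by a sum of at most $j$ of the $|\lambda_i|$, which gives $(\sum_i\lambda_i)^2\le j\sum_i\lambda_i^2$.

Taking expectations, $(2\mathcal I')^2\le-2j\,\mathcal I''$. This is the claimed concavity, and (1) is the tangent bound at $t=0$. ∎

The exponent is sharp. If $\Delta$ has $j$ eigenvalues of one sign, choose $X$ Gaussian with $\Phi_{M_0}$ a small multiple of $|\Delta|^{-1}$ on their eigenspace and zero elsewhere. Then $e^{2\mathcal I/j}$ is affine and nonconstant. The case $M_0=0$, $\Delta=\mathbf I$ is the SNR form of Costa's inequality.

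### B. A change of variables

Let $\Xi^N$ be a sequence of vectors in $\mathbb C^2$, jointly distributed with $W$ as above. Put $K=\frac1N\sum_i\mathbb E\,\Xi_i\Xi_i^\dagger$. For a $2\times2$ matrix $M\succeq0$, let $Y_M^N$ have letters $M^{1/2}\Xi_i+Z_i$.

We index this observation by
$$G=M-\frac{M\Pi_2M}{1+M_{22}},\qquad\text{equivalently}\qquad M=G+\frac{G\Pi_2G}{1-G_{22}}.\tag{2}$$
Then $G$ ranges over the convex set $\mathcal G=\{G\succeq0:G_{22}<1\}$. Define
$$f(G)=\tfrac1NI(\Xi^N;Y_M^N\mid W),\qquad g(G)=\tfrac1NI(\Xi^N;Y_M^N),$$
$$i(G)=g(G)-f(G)=\tfrac1NI(W;Y_M^N),$$
$$\varphi(G)=f(G)+\log(1-G_{22})-(K_{22}-1)G_{22}.\tag{3}$$

The *reference law* has $N=1$, $\Xi=(U,E)^T\sim\mathcal N_{\mathbb C}(0,\mathbf I)$ and $W=U$. Under it, $\varphi\equiv0$ and $i(G)=\log(1+G_{11})$.

**Lemma III.2.** *The map (2) preserves $\preceq$ in both directions. The function $\varphi$ has a continuous gradient $\delta(G)$ on $\mathcal G$ with the following properties.*

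1. *$\delta_{11}\ge0$ and $\delta_{22}\le0$.*
2. *If $G\preceq G'$, then $\delta(G')\preceq\delta(G)$.*
3. *If $H=G'-G$ has $\det H\le0$, then*
$$\varphi(G')-\varphi(G)\le\langle H,\delta(G)\rangle-\frac{\det H}{1-G_{22}}\,\delta_{11}(G).\tag{4}$$

*Proof:* See Appendix A. ∎

By property 1, $\varphi$ is nondecreasing along $\Pi_1$ and nonincreasing along $\Pi_2$. By property 2, it is concave along semidefinite directions, so
$$\varphi(G+H)\le\varphi(G)+\langle H,\delta(G)\rangle\qquad\text{if }H\succeq0\text{ or }H\preceq0.\tag{5}$$

### C. An extremal inequality

Let $G^{(1)},G^{(2)}\in\mathcal G$ have rank one, with $G^{(1)}_{12}\ne0$. Let $\kappa>0$, $k=1+\kappa$ and $p\in\mathbb C$ satisfy
$$kG^{(1)}_{12}=G^{(2)}_{12}+\kappa p.\tag{6}$$
Define
$$\eta=G^{(1)}_{22},\qquad \sigma=G^{(2)}_{22}/\eta,\qquad \xi=p/G^{(1)}_{12}.\tag{7}$$

**Condition (I):** $\ \sigma\ge\big(|\xi|+\sqrt k\,|1-\xi|\big)^2$.

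**Condition (II):** $|\xi|<1$, and the numbers
$$\gamma=\frac{1-|\xi|}3,\quad \varepsilon=1-\gamma,\quad \Omega=2(|\xi|-\operatorname{Re}\xi),\quad t=\frac{\varepsilon\Omega}{2\gamma},\quad t'=\frac{\varepsilon\Omega}{1/\eta-\varepsilon}$$
satisfy $4t+t'<2\gamma$ and
$$\frac{\sigma-1}{\kappa}\ge1-|\xi|+2t+\frac{2\gamma t+2\gamma t'+4t^2}{2\gamma-4t-t'}.\tag{8}$$

**Lemma III.3.** *If (I) or (II) holds, there are $B,A,J\in\mathcal G$ with*
$$B\preceq G^{(1)},\qquad A-B\in\mathbb R^+\Pi_2,\qquad J\preceq A,\qquad J_{12}=p,$$
*such that, for every law of $(W,\Xi^N)$,*
$$\varphi(G^{(2)})-\varphi(G^{(1)})\le\kappa\big[\varphi(G^{(1)})-\varphi(B)+\varphi(A)-\varphi(J)\big].\tag{9}$$

*Proof:* Apply the diagonal congruence that sends $G^{(1)}$ to $\mathbf 1$, and transform $\delta$ dually. Properties 1 and 2 are unchanged. The domain becomes $G_{22}<1/\eta$, and the denominator in (4) becomes $1/\eta-G_{22}$. The number $p$ becomes $\xi$, and $G^{(2)}$ has entries
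$$G^{(2)}_{12}=w:=1+\kappa(1-\xi),\qquad G^{(2)}_{22}=\sigma.$$

We first note that
$$H\succeq0,\quad H_{12}=w,\quad H_{22}\le\sigma\quad\Longrightarrow\quad\varphi(G^{(2)})\le\varphi(H).\tag{10}$$
Indeed, $G^{(2)}$ has rank one, so $H+(\sigma-H_{22})\Pi_2$ equals $G^{(2)}$ plus a nonnegative multiple of $\Pi_1$. Property 1 then gives (10).

*Under (I).* Let $\rho=|\xi|+\sqrt k|1-\xi|$ and
$$J=\begin{bmatrix}|\xi|/\rho&\xi\\ \xi^*&|\xi|\rho\end{bmatrix},\qquad L=\begin{bmatrix}\sqrt k|1-\xi|/\rho&1-\xi\\1-\xi^*&|1-\xi|\rho/\sqrt k\end{bmatrix}.$$
Both are positive semidefinite. Take $B=\mathbf 1$ and $A=J+L$. Since $A\succeq0$ and $A_{11}=A_{12}=1$, we have $A-B\in\mathbb R^+\Pi_2$.

The matrix $A+\kappa L$ has off-diagonal entry $w$ and lower right entry $\rho^2\le\sigma$. By (10), (5) and property 1,
$$\varphi(G^{(2)})\le\varphi(A)+\kappa\langle L,\delta(A)\rangle\le\varphi(\mathbf 1)+\kappa[\varphi(A)-\varphi(J)].$$

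*Under (II).* Take
$$B=\varepsilon\mathbf 1,\qquad A=B+t\Pi_2,\qquad J=\begin{bmatrix}|\xi|&\xi\\ \xi^*&|\xi|\end{bmatrix}.$$
We have $\varepsilon-|\xi|=2\gamma$ and $|\varepsilon-\xi|^2=4\gamma^2+\varepsilon\Omega=2\gamma(2\gamma+t)$. Hence $A-J\succeq0$ and $\det(J-B)=-\varepsilon\Omega$.

Write $\delta_B=\delta(B)$ and $\delta_{\mathbf 1}=\delta(\mathbf 1)$. By (5) and (4),
$$\varphi(\mathbf 1)-\varphi(B)\ge\gamma\langle\mathbf 1,\delta_{\mathbf 1}\rangle,\qquad \varphi(B)-\varphi(J)\ge\langle B-J-t'\Pi_1,\delta_B\rangle.\tag{11}$$

Next let $A_0=B+\frac\gamma2\Pi_2$ and $H_0=\mathbf 1+\gamma\Pi_1$. Their difference $H_0-A_0=\gamma\begin{bmatrix}2&1\\1&1/2\end{bmatrix}$ is positive semidefinite, and $\delta(A_0)\preceq\delta_B$. Therefore
$$\varphi(\mathbf 1)\le\varphi(H_0)\le\varphi(A_0)+\langle H_0-A_0,\delta_B\rangle.$$
Since $t<\gamma/2$, concavity along $\Pi_2$ and the first bound in (11) give
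$$\varphi(A)-\varphi(B)\ge\frac{2t}\gamma[\varphi(A_0)-\varphi(B)]\ge2t\langle\mathbf 1,\delta_{\mathbf 1}\rangle-\langle2t\mathbf 1+2t\Pi_1-t\Pi_2,\delta_B\rangle.\tag{12}$$

Adding (11) and (12), the bracket in (9) is at least $(\gamma+2t)\langle\mathbf 1,\delta_{\mathbf 1}\rangle+\langle C,\delta_B\rangle$, where
$$C=\begin{bmatrix}2\gamma-4t-t'&\varepsilon-\xi-2t\\ \varepsilon-\xi^*-2t&2\gamma-t\end{bmatrix}.$$
Because $\varepsilon-\operatorname{Re}\xi\ge2\gamma$, we have $|C_{12}|^2\le4\gamma^2-6\gamma t+4t^2$. Raise $C_{22}$ to
$$\frac{4\gamma^2-6\gamma t+4t^2}{2\gamma-4t-t'}=2\gamma+\frac{2\gamma t+2\gamma t'+4t^2}{2\gamma-4t-t'}.$$
The resulting matrix $C'$ is positive semidefinite. Properties 1 and 2 give $\langle C,\delta_B\rangle\ge\langle C',\delta_B\rangle\ge\langle C',\delta_{\mathbf 1}\rangle$.

The bracket is thus at least $\langle L,\delta_{\mathbf 1}\rangle$, where now $L=C'+(\gamma+2t)\mathbf 1\succeq0$. Here $L_{12}=1-\xi$, and $L_{22}$ is the right side of (8). By (10) and (5),
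$$\varphi(G^{(2)})\le\varphi(\mathbf 1+\kappa L)\le\varphi(\mathbf 1)+\kappa\langle L,\delta_{\mathbf 1}\rangle.\qquad∎$$

*Remark* III.4. The matrix $J$ plays the role of an auxiliary receiver. The degraded versions of the rank-one observation $G^{(1)}$ are its real multiples, so none of them has off-diagonal entry $p$ when $\xi$ is not real. Condition (I) bridges this gap by enhancement, but it fails for such $\xi$ as $\kappa\to0$ and $\sigma\to1$. Condition (II) covers that limit by means of Theorem III.1.

## IV. Inner bound

### A. Dirty paper coding with a common cognitive message

We use scheme (E) of [1], allowing a complex correlation between the inputs. The cognitive message is binned against $X_2$, and receiver 2 decodes both messages.

Let $U,E$ be independent $\mathcal N_{\mathbb C}(0,1)$ variables and set
$$\begin{bmatrix}X_1\\X_2\end{bmatrix}=T\begin{bmatrix}U\\E\end{bmatrix},\qquad T=\begin{bmatrix}x_u&x_e\\s_u&s_e\end{bmatrix},\qquad s_e\ne0.$$
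Call $T$ *feasible* if its rows have squared norms at most $P_1$ and $P_2$. For $j\in\{u,e\}$, let $y_j=x_j+as_j$ and $v_j=bx_j+s_j$.

By [1, eq. (26)], the pairs with $R_1\le I_1$, $R_2\le I_2$ and $R_1+R_2\le I_s$ are achievable, where
$$\begin{aligned}
I_1&=I(U;Y_1)-I(U;X_2)=\mathcal C\Big(\frac{|y_u|^2}{1+|y_e|^2}\Big)-\mathcal C\big(|s_u/s_e|^2\big),\\
I_2&=I(X_2;Y_2,U)=\mathcal C(|v_e|^2)+\mathcal C\big(|s_u/s_e|^2\big),\\
I_s&=I(U,X_2;Y_2)=\mathcal C(|v_u|^2+|v_e|^2).
\end{aligned}$$
Let $\mathcal R^{(\mathrm E)}$ be the closed convex hull of these regions, and let $D(\mu)$ be the maximum of $\mu R_1+R_2$ over it.

Fix $\mu=1+m>1$. Since $b>1$, we have $I_1\le I(X_1;Y_1|X_2)\le I_s\le C_0$. It follows that
$$D(\mu)=\sup_TF(T),\qquad F=mI_1+\min\{I_1+I_2,I_s\}.$$
Matrices with $I_1\le0$ give $F\le C_0$, and beamforming gives $F=C_0$.

### B. Stationary schemes

For $\nu\in[0,1]$, put $F_\nu=mI_1+\nu(I_1+I_2)+(1-\nu)I_s$. A feasible $T$ with $I_1>0$ is *stationary with multiplier $\nu$* if $F_\nu(T)=F(T)$ and the derivative of $F_\nu$ at $T$ toward every feasible matrix is nonpositive.

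The power constraints are convex and $F$ is a minimum of two smooth functions. Hence every maximizer with $I_1>0$ is stationary for some $\nu$. Such a $T$ is also invertible: otherwise $X_1$ is a multiple of $X_2$ and $I_1\le0$.

As observations of $(U,E)$, the two outputs are indexed by
$$G^{(1)}=\frac{1}{1+|y_e|^2}\begin{bmatrix}y_u^*\\y_e^*\end{bmatrix}\begin{bmatrix}y_u&y_e\end{bmatrix},\qquad G^{(2)}=\frac{1}{1+|v_e|^2}\begin{bmatrix}v_u^*\\v_e^*\end{bmatrix}\begin{bmatrix}v_u&v_e\end{bmatrix}.$$
Put $p=(s_u/s_e)^*$. Multiplying $T$ on the right by a unitary matrix preserves feasibility and all output variances. Differentiating $F_\nu$ along these rotations gives
$$(m+\nu)G^{(1)}_{12}=\nu G^{(2)}_{12}+mp.\tag{13}$$

For $\nu>0$ this is (6) with $\kappa=m/\nu$, so $k\ge\mu$. When also $y_e\neq0$, we define $\eta,\sigma,\xi$ by (7). Costa's coefficient corresponds to $\xi=1$.

### C. The optimal scheme

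Conjugating all signals, we may assume $\operatorname{Im}z\ge0$.

**Lemma IV.1.** *Let $\chi<\pi/2$ and $D(\mu)>C_0$. Then $F$ has a maximizer with $I_1>0$ and $y_es_e\ne0$ for which $y_us_u^*$ and $y_es_e^*$ lie in the sector*
$$\mathcal S=\{re^{\mathrm j\theta}:\ r\ge0,\ \arg(1-z)\le\theta\le\arg z\}.$$

*Proof:* See Appendix B. ∎

**Lemma IV.2.** *If this maximizer has multiplier $\nu>0$, one of the following holds.*

1. *$\xi\in[0,1]$ and $\sigma-1\ge\kappa(1-\xi)$.*
2. *$h:=\operatorname{Im}\xi>0$, and the positive angles $\alpha=\arg\xi$, $\beta=-\arg(1-\xi)$, $\beta'=-\arg(1-\eta\xi)$ satisfy*
$$\alpha+\beta+\beta'\le\chi,\qquad \sigma-1\ge\kappa\,(1-\operatorname{Re}\xi+h\cot\chi).\tag{14}$$

*Proof:* See Appendix C. ∎

## V. New capacity results

### A. A criterion for arbitrary gains

**Theorem V.1. Optimality criterion.** *Let $a\in\mathbb C$, $b>1$ and $\mu>1$, and let $T$ be stationary with multiplier $\nu$. Suppose either that $\nu=0$, or that $\nu>0$, $y_e\ne0$ and (I) or (II) holds. Then $S(\mu)=F(T)$.*

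*Proof:* If $\nu>0$, take $B,A,J$ from Lemma III.3. If $\nu=0$, take $B=A=J=G^{(1)}$; then $J_{12}=p$ by (13).

For any law of $(W,\Xi^N)$, put $(X_{1i},X_{2i})^T=T\Xi_i$ and
$$\mathcal L=m\big[i(G^{(1)})-\tfrac1NI(W;X_2^N)\big]+\nu\big[i(G^{(1)})+f(G^{(2)})\big]+(1-\nu)g(G^{(2)}).$$

*Step 1: a concave bound on $\mathcal L$.* Data processing gives $i(B)\le i(A)$. Substituting $i=g-f$, we obtain
$$\begin{aligned}
\mathcal L\le{}&m\big[g(G^{(1)})-g(B)\big]+m\big[g(A)-g(J)\big]+\nu g(G^{(1)})+(1-\nu)g(G^{(2)})\\
&+m\big[i(J)-\tfrac1NI(W;X_2^N)\big]\\
&+\nu\big[f(G^{(2)})-f(G^{(1)})\big]-m\big[f(G^{(1)})-f(B)+f(A)-f(J)\big].
\end{aligned}\tag{15}$$

Each term of the first line is a nonnegative multiple of an increment $g(G')-g(G)$ with $G\preceq G'$. This increment equals $\frac1NI(\Xi^N;Y_{M'-M}^N|Y_M^N)$, with independent noises. By maximum entropy it is at most its value for an i.i.d. Gaussian input of covariance $K$.

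Let $Y_J^N$ be the observation indexed by $J$. The bracket in the second line is at most
$$\tfrac1NI(W;Y_J^N|X_2^N)\le\tfrac1NI(\Xi^N;Y_J^N|X_2^N),$$
which is again at most its Gaussian value.

All these Gaussian values are concave in $K$. Up to a constant, each is an infimum over linear estimators of the log-determinant of an error covariance that is affine in $K$.

By (9) and (3), the third line is bounded by an affine function of $K_{22}$. For $\nu=0$ it vanishes. Altogether $\mathcal L\le\Psi(K)$, where $\Psi$ is concave, and smooth for $K\succ0$.

*Step 2: equality under the reference law.* There $\varphi\equiv0$, and $i(A)=i(B)$ because $A_{11}=B_{11}$. The maximum entropy bounds are tight, and $(U,X_2)$ determines $\Xi$.

It remains to check that $I(U;X_2|Y_J)=0$. Let $M$ correspond to $J$. The posterior covariance of $\Xi$ is $(\mathbf I+M)^{-1}$, so $\operatorname{Cov}(X_2,U|Y_J)$ is proportional to
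$$s_u(1+M_{22})-s_eM_{21}=(1+M_{22})(s_u-s_eJ_{21})=0.$$
Thus $\Psi(\mathbf I)=F_\nu(T)=F(T)$.

*Step 3: $\Psi$ is maximized at $\mathbf I$.* Let $K\succeq0$ be such that $TKT^\dagger$ meets the power constraints. Put $\Theta_\tau=(\mathbf I+\tau(K-\mathbf I))^{1/2}$.

Apply Step 1 to $W=U$ and $\Xi=\Theta_\tau(U,E)^T$. For all small $|\tau|$ this gives
$$F_\nu(T\Theta_\tau)\le\Psi(\mathbf I+\tau(K-\mathbf I)),$$
with equality at $\tau=0$. The two sides therefore have the same derivative at $\tau=0$.

This derivative is nonpositive, since $T\Theta_\tau$ is feasible for $\tau\ge0$ and $T$ is stationary. By concavity, $\Psi(K)\le\Psi(\mathbf I)$.

*Step 4: codes.* For a code, take $W=W_1$ and $\Xi_i=T^{-1}(X_{1i},X_{2i})^T$. Then $I(W;X_2^N)=0$. Fano's inequality gives, up to terms that vanish with the error probability and $1/N$,
$$R_1\le i(G^{(1)}),\qquad R_2\le f(G^{(2)}),\qquad R_1+R_2\le g(G^{(2)}).$$
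The last bound uses $I(W_1;Y_1^N)\le I(W_1;Y_1^N|W_2)\le I(W_1;Y_2^N|W_2)$, which holds because $b>1$.

Hence $\mu R_1+R_2\le\mathcal L+o(1)\le F(T)+o(1)$. Section IV-A gives the reverse inequality. ∎

### B. Capacity at all powers

**Theorem V.2. Capacity for complex gains.** *Let $b>1$ and $P_1,P_2>0$.*

*(a) If $\chi<\pi/2$, then $S(\mu)=D(\mu)$ for every $\mu\ge\sec^2\chi$.*

*(b) If $\chi\le\pi/12$, the capacity region is $\mathcal R^{(\mathrm E)}$.*

*Proof:* It suffices to treat weights with $D(\mu)>C_0$. Indeed, $D$ is continuous, nondecreasing and unbounded. If $D(\mu)=C_0$, let $\mu_0\ge\mu$ be the largest weight with this value. The result for larger weights then gives $S(\mu)\le\lim_{\mu'\downarrow\mu_0}D(\mu')=C_0$.

Take $T$ from Lemma IV.1. By Theorem V.1 we may assume $\nu>0$, and we need only verify (I) or (II). Put $r=|\xi|$, $d=|1-\xi|$ and $\rho=r+\sqrt k\,d$.

In case 1 of Lemma IV.2, $\sigma-\rho^2\ge rd(\sqrt k-1)^2\ge0$, so (I) holds for every weight. Assume case 2 from now on.

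*Part (a).* Let $\theta=\alpha+\beta\le\chi$. The triangle with vertices $0,\xi,1$ gives
$$1=r^2+d^2+2rd\cos\theta,\qquad 1-\operatorname{Re}\xi=d^2+rd\cos\theta,\qquad h=rd\sin\theta.$$
In particular $\rho^2-1=\kappa d^2+2rd(\sqrt k-\cos\theta)$. By (14),
$$\sigma-\rho^2\ge rd\big[(k+1)\cos\theta+\kappa\cot\chi\sin\theta-2\sqrt k\big].$$

The bracket is concave in $\theta\in[0,\chi]$. At $\theta=0$ it equals $(\sqrt k-1)^2$. At $\theta=\chi$ it equals $2\sqrt k(\sqrt k\cos\chi-1)$. Both values are nonnegative, since $k\ge\mu\ge\sec^2\chi$. Thus (I) holds.

*Part (b).* The same triangle is obtuse at $\xi$, so $r<1$. Put
$$\tau_1=\tan(\beta+\alpha/2),\qquad \tau_2=\tan(\beta'+\alpha/2),\qquad \tau=\tan(\pi/12).$$
Then $\tau^2<0.072$. By (14) and the superadditivity of the tangent, $\tau_1+\tau_2\le\tau$.

The law of tangents gives $(1+r)\tan(\alpha/2)=(1-r)\tau_1$. Also $\Omega=2h\tan(\alpha/2)=4r\sin^2(\alpha/2)$. These identities, and their analogues for the point $\eta\xi$, yield
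$$\frac{\Omega}{1-r}=\frac{2h\tau_1}{1+r},\quad \sqrt\Omega\le(1-r)\tau_1,\qquad \frac{\eta\Omega}{1-\eta r}=\frac{2\eta h\tau_2}{1+\eta r},\quad \sqrt{\eta\Omega}\le(1-\eta r)\tau_2.$$

Since $3\varepsilon=2+r$ and $1/\eta-\varepsilon\ge(1-\eta r)/(3\eta)$, it follows that
$$t\le2h\tau_1,\qquad t'\le4h\tau_2,\qquad t\le\tfrac92\gamma\tau_1^2,\qquad t'\le9\gamma\tau_1\tau_2.$$
The last two bounds give $4t+t'\le18\gamma\tau^2<1.3\gamma$. The first two then give
$$2t+\frac{2\gamma t+2\gamma t'+4t^2}{2\gamma-4t-t'}\le2t+\frac{3.3t+2t'}{0.7}\le13.5\,h(\tau_1+\tau_2)\le\frac h\tau,$$
where we used $13.5\tau^2<1$.

By (14), $(\sigma-1)/\kappa\ge1-r+h/\tau$. Hence (8) holds, and so does (II). We conclude that $S(\mu)=D(\mu)$ for all $\mu\ge0$, so the two closed convex regions coincide. ∎

For example, $z=0.5+0.06\mathrm j$ satisfies part (b). For $z=0.5+0.2\mathrm j$, part (a) covers every $\mu\ge2$.

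**Corollary V.3. Larger phases at low power.** *The capacity region is also $\mathcal R^{(\mathrm E)}$ whenever $\chi<\pi/2$ and*
$$\tan^2\chi\le\frac{b\sqrt{P_2/P_1}}{1+(b\sqrt{P_1}+\sqrt{P_2})^2}.$$

*Proof:* The bound on $\mu R_1+R_2$ from Theorem II.1 is concave in $\alpha$. Its derivative at $\alpha=0$ is nonpositive when $\mu-1$ is at most the right side above. Hence $S(\mu)=C_0$ for $\mu\le\sec^2\chi$. Theorem V.2(a) covers the remaining weights. ∎

*Remark* V.4. Appendix C shows that $\xi\ne1$ whenever $\nu>0$ and $z\ne1$. So whenever the constraint $R_2\le I_2$ has a positive multiplier, the optimal scheme found here cancels the interference only imperfectly.

## VI. Conclusion and Future Work

We determined the capacity region of the Gaussian cognitive interference channel in "strong interference" on a lens of complex gains, at all powers. On the whole disk $|z-\frac12|<\frac12$ we determined the boundary beyond an explicit slope. The converse rests on an entropy power inequality for non-degraded observations, which applies to arbitrarily dependent inputs.

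These results do not settle the channel in general. The angle $\pi/12$ comes from the matrices chosen in Lemma III.3, and we do not claim that it is sharp. For larger angles, Theorem V.2 leaves the weights $1<\mu<\sec^2\chi$ unresolved. Outside the disk, Theorem V.1 remains a sufficient condition that must be checked for the given parameters.

## Appendix A
## Proof of Lemma III.2

Let $e=(0,1)^T$. For $v\in\mathbb C^2$,
$$v^\dagger Gv=\min_{c\in\mathbb C}\big[(v+ce)^\dagger M(v+ce)+|c|^2\big],\qquad v^\dagger Mv=\max_{c\in\mathbb C}\big[(v+ce)^\dagger G(v+ce)-|c|^2\big].$$
Hence (2) preserves order in both directions.

We also have $(\mathbf I+\Pi_2M)^{-1}=\mathbf I-\Pi_2G$ and $1-G_{22}=1/(1+M_{22})$. For $\Delta=M'-M$ and $H=G'-G$,
$$H=(\mathbf I+M\Pi_2)^{-1}\Delta\,(\mathbf I+\Pi_2M')^{-1}.\tag{16}$$

Let $\Sigma=\frac1N\sum_i\mathbb E\operatorname{Cov}(\Xi_i|Y_M^N,W)$. By the matrix I-MMSE relation [13], $df=\langle dM,\Sigma\rangle$. Together with (16), this shows that the gradient of $\varphi$ is
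$$\delta=(\mathbf I+\Pi_2M)\,\Sigma\,(\mathbf I+M\Pi_2)-(K_{22}+M_{22})\Pi_2.$$

*Properties 1 and 2.* The observation $Y_M$ is equivalent to $R_M=M\Xi+Z_M$, with $Z_M\sim\mathcal N_{\mathbb C}(0,M)$. We have
$$\Xi-\Pi_2Z_M=(\mathbf I+\Pi_2M)\Xi-\Pi_2R_M.$$
So the first term of $\delta$ is the average error covariance of $\Xi-\Pi_2Z_M$ given $(R_M^N,W)$. Its $(1,1)$ entry is nonnegative. Its $(2,2)$ entry is at most the second moment $K_{22}+M_{22}$. This is property 1.

For $\Delta\succeq0$, write $Z_{M'}=Z_M+Z_\Delta$ with independent summands. Then $R_{M'}^N$ is a sufficient statistic for $\Xi^N$ in $(R_M^N,R_\Delta^N)$. The error covariance of $\Xi-\Pi_2Z_{M'}$ given $(R_{M'}^N,W)$ is thus the same as given $(R_M^N,R_\Delta^N,W)$.

Discarding $R_\Delta^N$ can only increase it. What remains is the error covariance at $M$ plus $\Delta_{22}\Pi_2$. This is property 2.

*Property 3.* By (16), $\det H\le0$ implies $\det\Delta\le0$. As a direction on $\mathbb R^{4N}$, $\Delta$ then has at most $2N$ eigenvalues of each sign. Theorem III.1 with $j=2N$ gives
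$$f(G')-f(G)\le\log(1+\langle\Delta,\Sigma\rangle).$$

The linear term in (3) contributes equally to both sides of (4), so we drop it. Put $\Sigma_*=\Pi_2/(1+M_{22})$. Then $\delta=(\mathbf I+\Pi_2M)(\Sigma-\Sigma_*)(\mathbf I+M\Pi_2)$, and
$$\varphi(G')-\varphi(G)\le\log\frac{1+\langle\Delta,\Sigma\rangle}{1+\langle\Delta,\Sigma_*\rangle}\le\frac{\langle\Delta,\Sigma-\Sigma_*\rangle}{1+\langle\Delta,\Sigma_*\rangle}=\frac{1-G'_{22}}{1-G_{22}}\langle\widetilde\Delta,\delta\rangle.$$
Here, by (16),
$$\widetilde\Delta=(\mathbf I+M\Pi_2)^{-1}\Delta(\mathbf I+\Pi_2M)^{-1}=H+\frac{H\Pi_2H}{1-G'_{22}}.$$
The identity $H\Pi_2H-H_{22}H=-(\det H)\Pi_1$ now gives (4). ∎

## Appendix B
## Proof of Lemma IV.1

Write $s_u=qs_e$, and use $q$ in place of $s_u/s_e$ to extend $F$ continuously to $s_e=0$. The condition $I_1\ge0$ forces $|q|\le|y_u|$, so the extended problem has a maximizer. It has $I_1>0$, because $D(\mu)>C_0$. If $s_e=0$, maximality forces $q=0$.

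Since $x_j=y_j-as_j$ and $v_j=by_j+(1-z)s_j$,
$$\begin{aligned}
|x_j|^2&=|y_j|^2+|as_j|^2-2\operatorname{Re}(a^*y_js_j^*),\\
|v_j|^2&=b^2|y_j|^2+|(1-z)s_j|^2+2b\operatorname{Re}\big((1-z)^*y_js_j^*\big).
\end{aligned}$$

Any phase outside $\mathcal S$ can be replaced by one inside that is at least as close to both $\arg z$ and $\arg(1-z)$. Rotating $y_j$ in this way neither increases $|x_j|$ nor decreases $|v_j|$. We may therefore assume $y_js_j^*\in\mathcal S$ for both $j$.

Suppose $y_e=s_e=0$. Then $F=\mu\,\mathcal C(|y_u|^2)$. Costa's scheme, with an independent $X_2$ of power $P_2$, has the same $I_1$ and has $I_2>0$ and $I_s>I_1$. This contradicts maximality.

Suppose instead that exactly one of $y_e,s_e$ vanishes. Give it a small modulus $\epsilon$, with $y_es_e^*$ on the bisector of $\mathcal S$. Then $I_1$ changes by $O(\epsilon^2)$.

- If $z\ne1$, then $|v_e|^2$, and hence $F$, increases to first order in $\epsilon$. The powers increase by at most $O(\epsilon^2)$, which a rescaling of $T$ repairs at cost $O(\epsilon^2)$.
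- If $z=1$, then $|x_e|^2$ decreases to first order. Spending the saved power on $|y_u|$ increases $F$ to first order.

Both cases contradict maximality. Hence $y_es_e\ne0$. ∎

## Appendix C
## Proof of Lemma IV.2

Put $c_j=(1-z)s_j/(by_j)$, so that $v_j=by_j(1+c_j)$. By Lemma IV.1, $c_u$ and $c_e$ lie in the sector $-\chi\le\arg c\le0$. So does $\zeta=c_u/(1+c_u)$.

From (7),
$$\eta\xi^*=\frac{s_u/y_u}{s_e/y_e},\qquad c_u=\eta\xi^*c_e.$$
Thus $|\arg\xi|\le\chi$. Moreover, $I_1>0$ gives $\eta|\xi|<1$. Define
$$\vartheta=\frac{c_e-c_u}{1+c_u}=(1-\eta\xi^*)\frac{c_e}{1+c_u},\qquad \ell=\frac{\sigma}{|1+\vartheta|^2}.$$

Direct substitution gives $G^{(2)}_{12}/G^{(1)}_{12}=\ell(1+\vartheta)$ and $G^{(2)}_{11}/G^{(1)}_{11}=\ell$. Since $\nu>0$, we have $I_1+I_2\le I_s$. This says that $I(U;Y_1)\le I(U;Y_2)$, that is, $\ell\ge1$. Equation (6) becomes
$$\kappa(1-\xi)=\ell-1+\ell\vartheta.\tag{17}$$
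In particular, $\ell\operatorname{Im}\vartheta=-\kappa\operatorname{Im}\xi$.

*The case $\operatorname{Im}\xi<0$ is impossible.* Here $\operatorname{Im}\vartheta>0$, so $c_e,c_u\ne0$, and $\arg c_u>\arg c_e$. It follows that $\arg\big(c_e/(1+c_u)\big)\in[-\chi,0]$. Also $\arg(1-\eta\xi^*)\in(-\pi/2,0)$. Hence $\operatorname{Im}\vartheta<0$, a contradiction.

*The case $\operatorname{Im}\xi=0$.* Here $\xi\ge0$ and $\vartheta$ is real. Since $|\arg(c_e/(1+c_u))|\le\chi$, we have $\vartheta\ge0$, with equality only if $z=1$. By (17), $\xi\le1$, and $\xi=1$ requires $z=1$. Finally,
$$\sigma=\ell(1+\vartheta)^2\ge\ell(1+\vartheta)=1+\kappa(1-\xi).$$

*The case $\operatorname{Im}\xi>0$.* Here $\operatorname{Im}\vartheta<0$ and $\vartheta=\zeta\,(1-\eta\xi^*)/(\eta\xi^*)$. The last fraction has argument $\alpha+\beta'\in(0,\pi)$. Therefore $\arg\vartheta=-\omega$, with
$$0<\omega\le\chi-\alpha-\beta'.$$
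By (17) and $\ell\ge1$, we have $\beta\le\omega$. This proves the first bound in (14). The second follows from
$$\sigma=\ell|1+\vartheta|^2\ge\ell(1+\operatorname{Re}\vartheta)+\ell\operatorname{Re}\vartheta=1+\kappa(1-\operatorname{Re}\xi)+\kappa h\cot\omega.\qquad∎$$
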